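\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Dp}{\mathcal D^p_{p-1}}
\newcommand{\Dq}{\mathcal D^q_{q-1}}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Zeros of functions in spaces of Dirichlet type]
{Zeros of functions in the spaces $\Dp$: the Blaschke condition is not sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p<2$. The space $\Dp$ of analytic functions in the unit disc with
$\int(1-|z|)^{p-1}|f'|^p\,dA<\infty$ is contained in $H^p$, so its zero sets are Blaschke sequences. We prove that the converse is false, and we identify the critical series
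$\sum(1-r_n)\big(\log\frac e{1-r_n}\big)^{1-p/2}$.
If it diverges, some sequence with moduli $r_n$ is a set of uniqueness for $\Dp$. If it converges and $p>1$, every sequence with these moduli is a zero set. For $p\le1$ we obtain this with an extra iterated logarithm.

We also show that the union of two zero sets can be a set of uniqueness, and that some function in $\Dp$ is not a quotient of two bounded functions in $\Dp$. Finally, we settle the case left open by Chatzifountas, Girela and Pel\'aez for multipliers between the spaces $H^\infty\cap\Dp$, and we answer their question on radial integrals.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{intro}

We write $\D$ for the unit disc and $\T$ for its boundary. Their normalized Lebesgue measures are $dA$ and $d\sigma$, and $|E|=\sigma(E)$. For the Hardy spaces $H^p$ we follow \cite{D}. Given $0<p<\infty$, an analytic function $f$ in $\D$ belongs to the space of Dirichlet type $\Dp$ if
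\[
\|f\|_{\Dp}^p=|f(0)|^p+\int_\D(1-|z|)^{p-1}|f'(z)|^p\,dA(z)<\infty .
\]
There are continuous inclusions (see \cite{Fl,Vi} and \cite{LP})
\begin{equation}\label{incl}
\Dp\subset H^p\quad(0<p\le2),\qquad H^p\subset\Dp\quad(2\le p<\infty).
\end{equation}
Much of the work on these spaces asks which parts of the theory of $H^p$ remain true in $\Dp$; see \cite{Vi,GP,PPR,CGP}. Here we consider the most classical part, the description of zeros and the factorization theorems.

A sequence in $\D$ is a \emph{zero set} for a space $X$ if it is exactly the sequence of zeros of some $f\in X$, $f\not\equiv0$. It is a \emph{set of uniqueness} for $X$ if no $f\in X$, $f\not\equiv 0$, vanishes on it. Multiplicities are always counted.

Girela and Pel\'aez \cite{GP} studied the zero sets for $\Dp$. For $p>2$ they found the sharp restriction on the growth of the products $\prod_{n\le N}|z_n|^{-1}$. For $p<2$, \eqref{incl} shows that every zero set satisfies the Blaschke condition $\sum(1-|z_n|)<\infty$. To our knowledge it has remained open whether this condition is sufficient.

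Rudin \cite{Ru} constructed a Blaschke product outside $\mathcal D^1_0$, and $H^\infty\not\subset\Dp$ for every $p<2$ \cite{Gi,Vi}. These facts do not decide the question, because a second factor may cancel the oscillation of a Blaschke product. Our main result shows that such a factor need not exist.

\begin{theorem}\label{th:uniq}
Let $0<p<2$, and let $0<r_n<1$ satisfy
\begin{equation}\label{div}
\sum_n(1-r_n)\Big(\log\frac e{1-r_n}\Big)^{1-p/2}=\infty .
\end{equation}
Then there is a set of uniqueness $\{z_n\}$ for $\Dp$ with $|z_n|=r_n$ for all $n$.
\end{theorem}

The exponent $1-p/2$ is the right one for every $p$.

\begin{theorem}\label{th:suff}
Let $B$ be a Blaschke product with zeros $\{z_n\}$.
\begin{itemize}
\item[(i)] If $1<p<2$ and $\sum_n(1-|z_n|)\big(\log\frac e{1-|z_n|}\big)^{1-p/2}<\infty$, then $B\in\Dp$.
\item[(ii)] If $0<p\le1$ and, for some $\beta>1-p$,
\[
\sum_n(1-|z_n|)\Big(\log\frac e{1-|z_n|}\Big)^{1-p/2}\Big(\log\log\frac{e^e}{1-|z_n|}\Big)^{\beta}<\infty,
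\]
then $Be^Q\in\Dp$ for some $Q\in H^\infty$.
\end{itemize}
In both cases $\{z_n\}$ is a zero set for $H^\infty\cap\Dp$.
\end{theorem}

\begin{corollary}\label{cor}
Let $1<p<2$ and $0<r_n<1$. Every sequence $\{z_n\}$ with $|z_n|=r_n$ is a zero set for $\Dp$ if and only if the series in \eqref{div} converges.
\end{corollary}

This is the counterpart for $\Dp$ of the theorem of Shapiro and Shields \cite{SS} on the classical Dirichlet space and its converse by Nagel, Rudin and Shapiro \cite{NRS}. See \cite{PP,HR,BEK} for later work in the Hilbert space setting. For every $0<p<2$, our two theorems show that all sequences with $1-|z_n|=n^{-1}(\log n)^{-s}$, $n\ge3$, are zero sets for $\Dp$ if and only if $s>2-p/2$.

Theorem~\ref{th:suff} may be compared with Rudin's condition $\sum(1-|z_n|)\log\frac e{1-|z_n|}<\infty$, which gives $B\in\mathcal D^1_0$. The exponent $1/2$ for $p=1$ also appears in the work of Baranov and Kayumov \cite{BK}. They showed that the largest value of $\int_\D|B'|\,dA$ over Blaschke products of degree $n$ has order $\sqrt{\log n}$.

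We do not know whether the last factor in Theorem~\ref{th:suff}\,(ii) is needed.

\begin{question}
Is Corollary~\ref{cor} true for $0<p\le1$?
\end{question}

A single example can serve for all $p<2$, and singular factors behave as badly as zeros.

\begin{theorem}\label{th:univ}
There exist a Blaschke product and a singular inner function, neither of which divides the inner factor of any $f\not\equiv0$ in $\bigcup_{0<p<2}\Dp$.
\end{theorem}

In $H^p$ the union of two zero sets is a zero set. Also, by the theorem of F. and R. Nevanlinna, every function in $H^p$ is a quotient of two bounded functions. The Dirichlet space and the usual Hilbert spaces between it and $H^2$ have the corresponding property, with both bounded functions in the space \cite{RS,Al}. Both statements fail in $\Dp$.

\begin{theorem}\label{th:nev}
For $0<p<2$ there is a nonconstant $f\in\Dp$ with the following properties.
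\begin{itemize}
\item[(i)] The zeros of $f$ form a set of uniqueness for $H^\infty\cap\Dp$. In particular, $f$ is not a quotient of two functions in $H^\infty\cap\Dp$.
\item[(ii)] The zeros of $f$ together with those of $f-1$ form a set of uniqueness for $\Dp$.
\end{itemize}
\end{theorem}

Part (ii) resembles Horowitz's theorem for Bergman spaces \cite{Ho}, but here all the sequences satisfy the Blaschke condition.

We turn to multipliers. Let $M(X,Y)$ be the set of analytic $g$ with $gX\subset Y$. Chatzifountas, Girela and Pel\'aez \cite{CGP} studied $M(X\cap\Dp,X\cap\Dq)$ when $X$ is $H^\infty$, $BMOA$ or the Bloch space. They used zero sets to exclude multipliers when $p>2$, and other arguments when $p\le2$. The case $X=H^\infty$, $1\le q<p<2$, was left open. Our results show that the zero sets also distinguish the exponents below $2$.

\begin{theorem}\label{th:mult}
Let $0<q<p<\infty$ and $q<2$. Some zero set for $H^\infty\cap\Dp$ is a set of uniqueness for $\Dq$. Consequently $M(H^\infty\cap\Dp,\Dq)=\{0\}$.
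\end{theorem}

Together with \cite[Theorem~3]{CGP} and \eqref{incl}, this completes the list. The space $M(H^\infty\cap\Dp,H^\infty\cap\Dq)$ is $\{0\}$ if $q<\min\{p,2\}$, and it is $H^\infty\cap\Dq$ otherwise.

In \cite{CGP} the open case was reduced to a question on radial integrals. Theorem~\ref{th:mult} does not depend on that question, but we can answer it too. An analogous result for the conformally invariant Besov spaces is in \cite{DG}.

\begin{theorem}\label{th:rad}
For $0<p\le2$ there is $f\in H^\infty\cap\Dp$ such that, for every $q\in(0,p)$,
\[
\int_0^1(1-r)^{q-1}|f'(r\zeta)|^q\,dr=\infty\quad\text{for almost every }\zeta\in\T .
\]
\end{theorem}

Theorems~\ref{th:uniq}, \ref{th:univ} and~\ref{th:nev} come from one inequality, Proposition~\ref{main}. We construct a weight $w$ which concentrates on a small set near $\T$. It does so slowly enough that $w|f|^p$ is subharmonic up to a small multiple of $(1-|z|)^{p-2}|f'|^p$.

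Positive harmonic functions with small hyperbolic gradient go back to the smooth singular measures of Kahane and others \cite{Ka,AAN}. They have been used, through duality with $\mathcal D^1_0$, to study cyclic vectors in the Bloch space \cite{AFS,LN}. Our argument uses no duality and so covers all $0<p<2$. The weight also contains exponential factors, which avoid the loss of an iterated logarithm in \eqref{div}.

\section{Preliminary results}\label{prelim}

From now on $0<p<2$ unless otherwise stated, and
\[
\gamma=1-\frac p2,\qquad d=d(z)=1-|z|^2,\qquad\rho_t=1-2^{-t}.
\]
For a positive integer $k$ put
\[
\E_k(f)=\int_{\rho_{k/2}\le|z|<\rho_k}(1-|z|)^{p-1}|f'(z)|^p\,dA(z).
\]
The annuli for $k=1,2,4,\dots$ are disjoint and cover $\{\rho_{1/2}\le|z|<1\}$. We denote the Poisson integral of $h$ by $P[h]$. The letters $C$ and $c$ stand for positive constants. In Sections~\ref{prelim} and~\ref{ineq} they are absolute; later they may depend on the data.

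If $U$ is continuous and lies in $W^{2,1}_{\rm loc}(\D)$, Green's formula gives, for $0\le r<\rho<1$,
\begin{equation}\label{green}
\int_\T U(\rho\zeta)\,d\sigma-\int_\T U(r\zeta)\,d\sigma=\frac12\int_{|z|<\rho}\log\frac{\rho}{\max\{r,|z|\}}\,\Delta U\,dA .
\end{equation}
For analytic $f\not\equiv 0$ this applies to $u=|f|^p$, for which
\[
|\nabla u|=p\,u\,|f'/f|,\qquad\Delta u=p^2u\,|f'/f|^2 .
\]
It yields the Hardy--Stein estimate
\begin{equation}\label{HS}
\int_\D\log\frac1{|z|}\,\Delta|f|^p\,dA\le2\|f\|_{H^p}^p .
\end{equation}
Integration in polar coordinates gives an absolute constant $C_1\ge1$ such that, for $V\ge0$ and $k\ge1$,
\begin{equation}\label{polar}
\int_{|z|<\rho_k}\log\frac1{|z|}\,\frac V{d^2}\,dA\le C_1k\sup_{r\le\rho_k}\int_\T V(r\zeta)\,d\sigma .
\end{equation}

We start with a standard consequence of \eqref{HS}.

\begin{lemma}\label{holder}
If $g\in H^p$ and $k\ge1$, then
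$\int_{|z|<\rho_k}(1-|z|)^{p-1}|g'|^p\,dA\le C_pk^\gamma\|g\|_{H^p}^p$.
\end{lemma}

\begin{proof}
Write $d^{p-1}|g'|^p=(d\,|g|^{p-2}|g'|^2)^{p/2}(|g|^p/d)^\gamma$, and use H\"older's inequality and \eqref{HS}.
\end{proof}

The next lemma is our source of slowly varying harmonic functions.

\begin{lemma}\label{shift}
Let $h:\T\to[0,1]$ be continuous, $h\not\equiv0$, and let $\delta>0$. Suppose that
\[
\big|\sqrt{h(e^{is}\zeta)}-\sqrt{h(\zeta)}\big|\le\delta\qquad(\zeta\in\T,\ s=2\pi2^{-j},\ j=0,1,\dots).
\]
Then $x=P[h]$ satisfies $d\,|\nabla x|\le C\delta\sqrt x$ in $\D$.
\end{lemma}

\begin{proof}
Put $S=\delta(\sqrt x+\delta)$. For the admissible $s$ we have $|h(e^{is}\zeta)-h(\zeta)|\le\delta(2\sqrt{h(\zeta)}+\delta)$. The Cauchy--Schwarz inequality then gives
\[
|x(e^{is}z)-x(z)|\le2S(z).
\]
By Harnack's inequality, $S(z')\le CS(z)$ when $|z'-z|\le(1-|z|)/2$, and
\begin{equation}\label{harn}
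S(t\zeta)\le\Big(2\,\frac{1-t}{1-r}\Big)^{1/2}S(r\zeta),\qquad0\le t\le r<1,\ \zeta\in\T .
\end{equation}
Let $g$ be analytic with $\re g=x$, and let $\varphi(z)=zg'(z)$. The angular derivative of $x$ is $\partial_\theta x=-\im\varphi$. The number $K=\sup(1-|z|)|g'|/S$ is finite, since $x$ is bounded and $S\ge\delta^2$. Cauchy's estimate gives $|\partial_\theta^2x|\le CKS/(1-|z|)^2$.

Let $0<\kappa<1/2$. Given $z$, choose an admissible $s$ with $\kappa(1-|z|)/2<s\le\kappa(1-|z|)$. Taylor's formula on the arc from $z$ to $e^{is}z$ shows that
\[
|\im\varphi(z)|\le K'\frac{S(z)}{1-|z|},\qquad K'=C\Big(\frac1\kappa+\kappa K\Big).
\]
The gradient estimate for harmonic functions gives $|\varphi'|\le CK'S/(1-|z|)^2$. We integrate along a radius, using $\varphi(0)=0$ and \eqref{harn}:
\[
|\varphi(r\zeta)|\le\frac{CK'S(r\zeta)}{(1-r)^{1/2}}\int_0^r\frac{dt}{(1-t)^{3/2}}\le CK'r\,\frac{S(r\zeta)}{1-r}.
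\]
Hence $K\le C(1/\kappa+\kappa K)$, and a small absolute $\kappa$ gives $K\le C$. This proves the lemma where $x\ge\delta^2$. Where $x<\delta^2$, Harnack's inequality gives $d|\nabla x|\le2x\le2\delta\sqrt x$.
\end{proof}

We now construct the building blocks of the weight. Lipschitz constants on $\T$ refer to the angular variable.

\begin{lemma}\label{block}
There is an absolute constant $c_0>0$ with the following property. Let $n$ and $1/\eta$ be positive integers, and let $\Lambda=16\cdot2^n/\eta$. There are functions $h,\tilde h:\T\to[0,1]$, with Lipschitz constant at most $\Lambda$, such that $\tilde h=1$ on $\{h>0\}$ and
\begin{equation}\label{means}
c_0\le a:=\int_\T h\,d\sigma\le\frac12,\qquad\int_\T\tilde h\,d\sigma\le\Big(1+\frac\eta{c_0}\Big)a .
\end{equation}
Moreover, for each integer $N\ge2$ the harmonic function $X(z)=P[h](z^N)$ satisfies, at every $z=r\zeta\in\D$,
\begin{align}
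d^2|\nabla X|^2&\le\frac C{\eta^2n}X,\label{slow}\\
|X-a|+d|\nabla X|&\le\frac C{Nd},\label{early}\\
|X-h(\zeta^N)|+d|\nabla X|&\le C(\Lambda Nd)^{1/2}.\label{late}
\end{align}
\end{lemma}

\begin{proof}
Let $L(e^{it})=n^{-1/2}\sum_{j=1}^n\sin2^jt$. This function is odd in $t$, $\int L^2\,d\sigma=1/2$, and $\int L^4\,d\sigma\le C$ by lacunarity \cite[Chapter~V]{Z}. The Paley--Zygmund inequality gives $|\{L>1/2\}|\ge c_0$, and by symmetry $|\{L>0\}|\le1/2$.

Split $(0,1/2]$ into $1/\eta$ equal intervals. One of them, say $(\tau,\tau+\eta/2]$, has a preimage under $L$ of measure at most $\eta$. With $\chi(s)=\min\{\max\{s,0\},1\}$, define
\[
\tilde h=\chi\big(4(L-\tau)/\eta\big),\qquad h=\chi\big(4(L-\tau)/\eta-1\big)^2 .
\]
The Lipschitz bounds, the condition on supports and \eqref{means} follow at once.

A rotation by $2\pi2^{-i}$ does not affect the terms of $L$ with $j\ge i$, so it changes $L$ by at most $2\pi n^{-1/2}$. Thus Lemma~\ref{shift} applies with $\delta=8\pi/(\eta\sqrt n)$, and \eqref{slow} holds for $N=1$. So does \eqref{late}, by the estimate $|h(e^{it}\zeta)-h(\zeta)|\le(\Lambda|t|)^{1/2}$ and the usual bounds for the Poisson kernel. Both inequalities pass to general $N$ because
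\[
N|z|^{N-1}d(z)\le d(z^N)\le Nd(z).
\]
Finally, \eqref{early} is trivial if $Nd\le2$. If $Nd>2$, then $|z|^N\le e^{-Nd/2}<1/2$. In this case $|X-a|\le Ce^{-Nd/2}$ and $d|\nabla X|\le CNd\,e^{-Nd/4}$.
\end{proof}

The exponent $\gamma$ enters through the following pointwise inequality.

\begin{lemma}\label{point}
Let $f$ be analytic and $u=|f|^p$. Let $v$ be positive and harmonic near a point at which $f\ne0$ and $d^2|\nabla v|^2\le\delta^2v$. Then at that point, for $k\ge1$ and $0<\theta\le1$,
\[
d^2\Delta(vu)\ge-\frac\theta k\,vu-\frac4\theta\,\delta^2k^{p/2}d^p|f'|^p .
\]
\end{lemma}

\begin{proof}
Let $y=d|f'/f|$, so that $uy^p=d^p|f'|^p$. We have
\[
d^2\Delta(vu)\ge u\,(p^2vy^2-2p\delta\sqrt v\,y).
\]
If $y\ge k^{-1/2}$, the bracket is at least $-\delta^2\ge-\delta^2k^{p/2}y^p$. If $y<k^{-1/2}$, then $ky^2\le k^{p/2}y^p$, and so
\[
2p\delta\sqrt v\,y\le\frac\theta kv+\frac{p^2}\theta\delta^2ky^2\le\frac\theta kv+\frac4\theta\delta^2k^{p/2}y^p.\qedhere
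\]
\end{proof}

\section{The main inequality}\label{ineq}

\begin{proposition}\label{main}
There are absolute constants $k_0$, $C_0$ and $C$ with the following property. Let $k\ge k_0$ be an integer, and let $1/k\le m\le1$ and $1\le b\le\log k$. There is a union $E\subset\T$ of closed dyadic arcs of measure $2^{-k}$, with $|E|\le C_0m/b$, such that for all $0<p<2$ and $f\in H^p$,
\begin{equation}\label{key}
m|f(0)|^p\le C\Big(e^{C_0b}\int_E|f(\rho_k\zeta)|^p\,d\sigma+k^{-\gamma}\E_k(f)+k^{-1}\|f\|_{H^p}^p\Big).
\end{equation}
\end{proposition}

\begin{proof}
We assume throughout that $k$ is large. Put $\Gamma=\lceil\sqrt k\,\rceil$. We call a quantity \emph{negligible} if its size is at most $k^C2^{-\Gamma/2}$.

\medskip
\noindent\textbf{Step 1: the scales.}
For $i\in\mathbb Z$, apply Lemma~\ref{block} with
\[
\eta_i=\frac1{1+i^2},\qquad n_i=\lceil k\eta_i/20\rceil .
\]
This gives $h_i$, $\tilde h_i$, $a_i$ and $\Lambda_i$. Let $I\ge0$ be the least integer with $\mu:=a_{-I}\cdots a_0\le m$. Put $\lambda_0=1$ and $\lambda_i=(a_1\cdots a_i)^{-1}$ for $i\ge1$. Let $J\ge0$ be the least integer with $\lambda_J\ge b$. By \eqref{means},
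\[
c_0m\le\mu\le m,\qquad b\le\lambda_J\le b/c_0,\qquad\lambda_i\ge2^i,\qquad I+J\le C\log k .
\]
From now on $-I\le i\le J$. Define
\[
t_{-I}=\lceil k/2\rceil,\qquad t_{i+1}=t_i+n_i+2\Gamma,\qquad N_i=2^{t_i+\Gamma},
\]
\[
X_i(z)=P[h_i](z^{N_i}),\qquad Z_i=\{z:2^{-t_{i+1}}\le d(z)<2^{-t_i}\}.
\]
Since $\sum_{i\in\mathbb Z}\eta_i<4$, we have $t_{J+1}\le3k/4$. Hence $Z=\bigcup Z_i$ lies in the annulus defining $\E_k$. By \eqref{early} and \eqref{late},
\begin{equation}\label{frozen}
\begin{aligned}
&|X_i-a_i|+d|\nabla X_i|&&\text{is negligible where }d\ge2^{-t_i},\\
&|X_i(r\zeta)-h_i(\zeta^{N_i})|+d|\nabla X_i|&&\text{is negligible where }d<2^{-t_{i+1}}.
\end{aligned}
\end{equation}
By \eqref{slow}, everywhere in $\D$,
\begin{equation}\label{slowi}
d^2|\nabla X_i|^2\le Ck^{-1}\eta_i^{-3}X_i .
\end{equation}

\medskip
\noindent\textbf{Step 2: the weight.}
Let $\Phi(s)=s$ for $0\le s\le1$ and $\Phi(s)=e^{s-1}$ for $s\ge1$. This function is convex, and its derivative is locally Lipschitz. For $i\ge0$ let $\omega_i=2-1/(i+1)$ and $A_i=\omega_i\lambda_i$. For $i\ge1$ we have $A_ia_i=\omega_i\lambda_{i-1}\ge1$. Define
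\[
v_i=X_i\quad(i\le0),\qquad v_i=\frac{\Phi(A_iX_i)}{\Phi(A_ia_i)}\quad(i\ge1),\qquad w=\prod_{i=-I}^Jv_i .
\]
Each $v_i$ is positive and subharmonic, and $w(0)=\mu$.

For $i\le0$ we have $v_i\le1$. For $i\ge1$ we have $v_i\le s_i:=\exp(\omega_i(\lambda_i-\lambda_{i-1}))$ and $|\nabla v_i|\le A_is_i|\nabla X_i|$. Since the $\omega_i$ increase,
\begin{equation}\label{sup}
s_1\cdots s_i\le e^{\omega_i\lambda_i}\le e^{2b/c_0}\le k^{2/c_0},\qquad0\le i\le J .
\end{equation}
In particular every partial product of the $v_i$ is at most $k^{2/c_0}$.

Let $W_i=\prod_{l\ne i}v_l$. On $Z_i$, the first line of \eqref{frozen} gives $\prod_{l>i}v_l\le2\prod_{l>i}v_l(0)$. Here $v_l(0)\le1/2$ for $l\le0$, and $v_l(0)=1$ for $l\ge1$. Therefore, on $Z_i$,
\begin{equation}\label{Wi}
W_i\le2^{1-|i|}\quad(i\le0),\qquad W_i\le2e^{\omega_{i-1}\lambda_{i-1}}\quad(i\ge1).
\end{equation}

\medskip
\noindent\textbf{Step 3: the Laplacian.}
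Let $f\not\equiv0$, $u=|f|^p$ and $\theta=1/C_1$. We claim that almost everywhere
\begin{equation}\label{lap}
d^2\Delta(wu)\ge-\frac\theta kwu-Ck^{-\gamma}d^p|f'|^p\,\mathbf 1_Z-k^{-2}(u+d^2\Delta u).
\end{equation}

Write $w=Wv$, where $(W,v)=(W_i,v_i)$ if the point lies in $Z_i$, and $(W,v)=(w,1)$ if it lies outside $Z$. Each factor $v_l$ of $W$ is subharmonic, and $d|\nabla v_l|$ is negligible at the point by \eqref{frozen}. Hence $d|\nabla W|$ and the negative part of $d^2\Delta W$ are negligible. Also $v+d|\nabla v|\le k^C$ and $d|\nabla u|\le u+d^2\Delta u$. Leibniz's rule gives
\[
d^2\Delta(wu)\ge W\,d^2\Delta(vu)-k^{-2}(u+d^2\Delta u).
\]

Suppose first that the point is outside $Z$, or that it is in $Z_i$ with $i\ge1$ and $A_iX_i>1$. Then $\log v$ is harmonic near it. So $\Delta(vu)\ge0$, and \eqref{lap} follows.

At almost every other point, $v=v_i$ is locally a constant multiple of $X_i$. By \eqref{slowi} we have $d^2|\nabla v|^2\le\delta_i^2v$, where
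\[
\delta_i^2=Ck^{-1}\eta_i^{-3}\quad(i\le0),\qquad\delta_i^2=Ck^{-1}\eta_i^{-3}A_ie^{-\omega_i\lambda_{i-1}}\quad(i\ge1).
\]
In view of Lemma~\ref{point}, it is enough to show that $kW_i\delta_i^2\le C$ on $Z_i$. For $i\le0$, \eqref{Wi} bounds this quantity by $C2^{-|i|}(1+i^2)^3\le C$. For $i\ge1$ we use $A_i\le2\lambda_{i-1}/c_0$ and $\omega_i-\omega_{i-1}=1/(i(i+1))$. Then \eqref{Wi} gives
\[
kW_i\delta_i^2\le Ci^6\lambda_{i-1}\exp\Big(-\frac{\lambda_{i-1}}{i(i+1)}\Big)\le\frac{Ci^{10}}{\lambda_{i-1}}\le C .
\]
This proves \eqref{lap}.

Let $M(r)=\int_\T(wu)(r\zeta)\,d\sigma$ and $M^*=\max_{r\le\rho_k}M(r)$. Since $wu\in W^{2,1}_{\rm loc}(\D)$, formula \eqref{green} gives
\[
M^*\le M(\rho_k)+\frac12\int_{|z|<\rho_k}\log\frac1{|z|}\,\big(\Delta(wu)\big)^-dA .
\]
We insert \eqref{lap} and use \eqref{polar} and \eqref{HS}. The result is
\[
M^*\le M(\rho_k)+\tfrac12M^*+Ck^{-\gamma}\E_k(f)+Ck^{-1}\|f\|_{H^p}^p .
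\]
Consequently
\begin{equation}\label{almost}
\mu|f(0)|^p\le M^*\le2M(\rho_k)+Ck^{-\gamma}\E_k(f)+Ck^{-1}\|f\|^p_{H^p}.
\end{equation}

\medskip
\noindent\textbf{Step 4: the set $E$.}
Let $E$ be the union of the closed dyadic arcs of measure $2^{-k}$ which meet
\[
\{\zeta\in\T:h_i(\zeta^{N_i})>0\text{ for all }i\}.
\]
If $\zeta\notin E$, the second line of \eqref{frozen} shows that some $X_i(\rho_k\zeta)$ is negligible. Then $w(\rho_k\zeta)$ is negligible too. With \eqref{sup} we obtain
\[
M(\rho_k)\le e^{2b/c_0}\int_E|f(\rho_k\zeta)|^p\,d\sigma+k^{-1}\|f\|_{H^p}^p .
\]
Now \eqref{key} follows from \eqref{almost}.

It remains to estimate $|E|$. Let $H_i(\zeta)=\prod_{l\le i}\tilde h_l(\zeta^{N_l})$. Its Lipschitz constant is at most $\sum_{l\le i}\Lambda_lN_l\le k^C2^{t_{i+1}-\Gamma}$. Since $H_J$ equals $1$ somewhere on each arc of $E$, we have $H_J\ge1/2$ on $E$.

The oscillation of $H_{i-1}$ on a period of $\tilde h_i(\zeta^{N_i})$ is negligible. Hence $\int H_i\,d\sigma$ differs negligibly from $\int H_{i-1}\,d\sigma\int\tilde h_i\,d\sigma$. By \eqref{means},
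\[
|E|\le2\int_\T H_J\,d\sigma\le2\prod_{i=-I}^J\Big(1+\frac{\eta_i}{c_0}\Big)a_i+k^{-2}\le C\frac\mu{\lambda_J}+k^{-2}\le C\frac mb .\qedhere
\]
\end{proof}

\section{Sets of uniqueness}

We shall use two elementary remarks. First, if $f\in\Dp$ and $f(0)=0$, then $f(z)/z\in\Dp$, because $f\in H^p$. Let $\Theta$ be inner with $\Theta(0)\ne0$, and suppose that all functions in $\Dp\cap\Theta H^p$ vanish at the origin. Repeated division by $z$ then shows that $\Dp\cap\Theta H^p=\{0\}$. The same is true with $H^\infty\cap\Dp$ in place of $\Dp$.

Second, let $\Delta\subset\T$ be an arc of measure $2^{-k}$. Suppose that the inner function $\Theta$ has zeros $z_n$ with
\[
z_n/|z_n|\in\Delta,\qquad|z_n|\ge\rho_k,\qquad\sum(1-|z_n|)\ge T2^{-k}.
\]
Then, with an absolute constant $c_1>0$,
\begin{equation}\label{load}
|\Theta(\rho_k\zeta)|\le e^{-c_1T},\qquad\zeta\in\Delta .
\end{equation}
Indeed, for $z=\rho_k\zeta$,
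\[
\log\Big|\frac{1-\bar z_nz}{z-z_n}\Big|\ge\frac{(1-|z|^2)(1-|z_n|^2)}{2|1-\bar z_nz|^2}\ge c_12^k(1-|z_n|).
\]
The bound \eqref{load} also holds if the singular measure of $\Theta$ gives $\Delta$ mass at least $T2^{-k}$.

\begin{proof}[Proof of Theorem~\ref{th:uniq}]
By \eqref{incl} we may assume that $\sum(1-r_n)<\infty$. Put
\[
\mathcal N_j=\{n:2^{-2^{j+1}}<1-r_n\le2^{-2^j}\},\qquad\tau_j=\sum_{n\in\mathcal N_j}(1-r_n).
\]
Then $\tau_j\to0$, and \eqref{div} says that $\sum2^{j\gamma}\tau_j=\infty$.

Fix $K\ge1$ with $c_1pK\ge C_0+1$, and let $m_j=\tau_j/(2KC_0)$. Let $\mathcal J$ be the set of $j$ with $2^j\ge k_0$ and $2^{-j}\le m_j\le1$. Since $\sum2^{j(\gamma-1)}<\infty$, we still have
\begin{equation}\label{divJ}
\sum_{j\in\mathcal J}2^{j\gamma}m_j=\infty .
\end{equation}

For $j\in\mathcal J$, let $E_j$ be the set of Proposition~\ref{main} with $k=2^j$, $m=m_j$ and $b=\log k$. It consists of at most $C_0m_j2^k/b$ arcs. We assign indices from $\mathcal N_j$ to each arc in turn, until the sum of the corresponding numbers $1-r_n$ reaches $Kb2^{-k}$. Each arc uses at most $2Kb2^{-k}$, so the total $\tau_j$ is enough. If $n$ is assigned to an arc, we take $z_n$ with modulus $r_n$ and argument in that arc. The remaining arguments are arbitrary.

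Let $B$ be the Blaschke product with zeros $\{z_n\}$, and let $f\in\Dp$ vanish on $\{z_n\}$. Then $\|f/B\|_{H^p}=\|f\|_{H^p}$, and \eqref{load} gives
\[
e^{C_0b}\int_{E_j}|f(\rho_k\zeta)|^p\,d\sigma\le e^{(C_0-c_1pK)b}\|f\|^p_{H^p}\le k^{-1}\|f\|^p_{H^p}.
\]
Hence \eqref{key} yields
\[
2^{j\gamma}m_j|f(0)|^p\le C\big(\E_{2^j}(f)+2^{-jp/2}\|f\|_{H^p}^p\big),\qquad j\in\mathcal J .
\]
The right-hand side is summable in $j$. By \eqref{divJ}, $f(0)=0$. The first remark above now shows that $\{z_n\}$ is a set of uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:univ}]
For large $j$, let $E_j$ be the set of Proposition~\ref{main} with $k=2^j$, $m=j^{-3}$ and $b=\log k$. It does not depend on $p$. For each of its arcs, place $\lceil jb\rceil$ zeros of modulus $\rho_k$ with arguments in the arc. To obtain a singular function, place instead a point mass $jb2^{-k}$ on the arc.

The total mass used at step $j$ is at most $Cj^{-2}$. So in either case we obtain an inner function $\Theta$ with $\Theta(0)\ne0$ and $|\Theta|\le e^{-c_1jb}$ on $\rho_kE_j$.

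Let $0<p<2$ and $f\in\Dp\cap\Theta H^p$. As soon as $c_1pj\ge C_0+1$, \eqref{key} gives
\[
j^{-3}|f(0)|^p\le C2^{-j\gamma}\|f\|^p_{\Dp}.
\]
Thus $f(0)=0$, and the first remark finishes the proof.
\end{proof}

\section{Sufficient conditions}

Let $B$ be a Blaschke product with $B(0)>0$, and let $\tau$ be the sum of the numbers $1-|z_n|$ over its zeros. Then $0\le\re(1-B)\le2$ and $1-B(0)\le\tau$. The theorems of M.~Riesz and Kolmogorov on conjugate functions give
\begin{equation}\label{RK}
\|1-B\|^p_{H^p}\le C_p\tau\quad(1<p<\infty),\qquad|\{\zeta\in\T:|1-B(\zeta)|>s\}|\le\frac{C\tau}s .
\end{equation}
Finite Blaschke products multiply $\Dp$ into itself. So in Theorem~\ref{th:suff} we may assume that all zeros satisfy $1-|z_n|\le1/4$. We normalize every Blaschke product to be positive at the origin.

\begin{proof}[Proof of Theorem~\ref{th:suff}\,(i)]
For $k=2^j$ write $B=B_1B_2$, where $B_1$ is formed with the zeros satisfying $1-|z_n|\le2^{-k/4}$.

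The product $B_2$ has at most $C2^{k/4}$ factors. The modulus of the derivative of each factor has mean at most $1$ on every circle centred at $0$. Since $(1-|z|)|B_2'|\le1$ and $p>1$,
\[
\E_k(B_2)\le\int_{|z|\ge\rho_{k/2}}|B_2'|\,dA\le C2^{-k/4}.
\]
Lemma~\ref{holder}, applied to $1-B_1$, and \eqref{RK} give
\[
\E_k(B_1)\le Ck^\gamma\sum_{1-|z_n|\le2^{-k/4}}(1-|z_n|).
\]
Now use $|B'|\le|B_1'|+|B_2'|$, sum over $j$, and change the order of summation:
\[
\sum_j\E_{2^j}(B)\le C+C\sum_n(1-|z_n|)\Big(\log\frac e{1-|z_n|}\Big)^\gamma<\infty.\qedhere
\]
\end{proof}

For $p\le1$ the first estimate in \eqref{RK} fails. We correct $B$ by a Weierstrass primary factor, damped by an analytic cut-off of the kind used in the interpolation of Hardy spaces \cite{Ki}.

\begin{lemma}\label{weier}
Let $\nu\ge2$ be an integer and $0<\delta\le1/2$. There is a function $Q_\delta$, analytic near $\overline\D$, such that $\psi_\delta(\xi)=\xi e^{Q_\delta(\xi)}$ satisfies, for $|\xi|\le1$,
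\[
|Q_\delta(\xi)|\le C\delta,\qquad|\psi_\delta'(\xi)|\le C,\qquad|1-\psi_\delta(\xi)|\le C\min\{|1-\xi|,\ \delta^{1-\nu}|1-\xi|^\nu\}.
\]
The constant $C$ depends only on $\nu$.
\end{lemma}

\begin{proof}
Let $t=1-\xi$, so that $\re t\ge0$. Let $y=t/(\delta+t)$, and put
\[
Q_\delta(\xi)=(1-y^\nu)\sum_{i=1}^{\nu-1}\frac{t^i}i .
\]
We have $|y|\le\min\{1,|t|/\delta\}$ and $|1-y^\nu|\le\nu\delta/|\delta+t|$. The sum is $O(|t|)$. It follows that $|Q_\delta|\le C\delta$ and $|Q_\delta'|\le C+C\delta|t|/|\delta+t|^2\le C$.

If $|t|\ge\delta$, then $|1-\psi_\delta|\le C(|t|+\delta)\le C|t|$. If $|t|\le\delta$, the Taylor expansion of $\log(1-t)$ gives
\[
|\log\psi_\delta|\le C|t|^\nu+C|t||y|^\nu\le C\delta^{1-\nu}|t|^\nu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:suff}\,(ii)]
For $j\ge1$ and $k=2^j$, let $B_j$ be the finite product formed with the zeros satisfying $2^{-2k}<1-|z_n|\le2^{-k}$. Let $\tau_j$ be the sum of $1-|z_n|$ over these zeros. The hypothesis says that $\sum2^{j\gamma}j^\beta\tau_j<\infty$.

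Choose $\nu\ge2/p$, and choose $\alpha>1$ with $\alpha(1-p)<\beta$. Put $\delta_j=j^{-\alpha}/2$ and $G_j=\psi_{\delta_j}(B_j)$. Since $\sum\delta_j<\infty$, the series $Q=\sum Q_{\delta_j}(B_j)$ converges uniformly. The function $f=\prod G_j=Be^Q$ satisfies $|f'|\le C\sum|G_j'|$.

Lemma~\ref{weier} and the weak type estimate in \eqref{RK} give
\begin{align*}
\|1-G_j\|_{H^p}^p&\le C\int_{|1-B_j|>\delta_j}|1-B_j|^p\,d\sigma+C\delta_j^{p-2}\int_{|1-B_j|\le\delta_j}|1-B_j|^2\,d\sigma\\
&\le C\tau_j\delta_j^{p-1}\log\frac4{\delta_j}\le Cj^\beta\tau_j .
\end{align*}
Moreover $B_j$ has at most $C2^{2k}$ zeros, so $\|G_j'\|_{H^\infty}\le C2^{4k}$. We use Lemma~\ref{holder} on $\{|z|<\rho_{5k}\}$ and this last bound on the rest of $\D$:
\[
\int_\D(1-|z|)^{p-1}|G_j'|^p\,dA\le C2^{j\gamma}j^\beta\tau_j+C2^{-pk}.
\]
These numbers are summable. As $p\le1$, we conclude that $f\in\Dp$.
\end{proof}

Corollary~\ref{cor} follows from Theorem~\ref{th:uniq} and Theorem~\ref{th:suff}\,(i).

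\section{Quotients and unions}

\begin{proof}[Proof of Theorem~\ref{th:nev}]
For large $k$ we apply Proposition~\ref{main} with $m=k^{-\gamma/2}$ and $b=1$. We obtain a closed set $E$ with $|E|\le C_0m$ such that
\begin{equation}\label{key2}
|g(0)|^p\le\frac Cm\int_E|g(\rho_k\zeta)|^p\,d\sigma+Cm\|g\|^p_{\Dp},\qquad g\in\Dp .
\end{equation}

Let $F$ be the Herglotz integral of $\mathbf 1_E$. Then $\re F>0$, $\|F\|_{H^2}^2\le2|E|$, and $|F|\ge c$ on $\rho_kE$. Approximating $(m^{-2/5}F)^{2/p}$ in $H^p$, we find a polynomial $G$ with
\[
\|G\|^p_{H^p}\le Cm^{1/5},\qquad|G|^p\ge cm^{-4/5}\ \text{ on }\rho_kE .
\]
Let $\nu=\deg G$ and $G^*(z)=z^\nu\overline{G(1/\bar z)}$. As $N\to\infty$,
\[
\int_\D(1-|z|)^{p-1}N^p|z^{N-1}G^*|^p\,dA\le C\|G\|^p_{H^p},\qquad\int_\D(1-|z|)^{p-1}|z^N(G^*)'|^p\,dA\to0 .
\]
Hence $\|z^NG^*\|^p_{\Dp}\le Cm^{1/5}$ for large $N$.

We construct polynomials $S_j$, starting from $S_0=2$. Given $S_{j-1}$, we choose a large $k=k_j$, with its associated $m_j$, $E_j$ and $G$. Then we choose a much larger $N$ and set
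\[
S_j=S_{j-1}+z^NG^* .
\]
Let $\alpha\in\{0,1\}$ and $R=S_{j-1}-\alpha$. On $\T$, the function $S_j-\alpha$ has the same modulus as the polynomial
\[
G(z)+z^{N+\nu}\overline{R(1/\bar z)} .
\]
So the outer factor of $S_j-\alpha$ dominates this polynomial in $\D$. If $N$ is large, the polynomial has modulus at least $|G|/2$ on $\rho_kE_j$, while $|S_j-\alpha|\le\|S_{j-1}\|_{H^\infty}+2$ there. Thus the Blaschke factor $B_{j,\alpha}$ of $S_j-\alpha$ satisfies
\[
|B_{j,\alpha}|^p\le C(\|S_{j-1}\|_{H^\infty}+2)^pm_j^{4/5}\quad\text{on }\rho_kE_j .
\]
We take $k_j$ so large that this bound is less than $m_j^{7/10}$, that $m_j\le2^{-j}$, and that $\|S_j-S_{j-1}\|^p_{\Dp}\le2^{-j}$.

The polynomials $S_j$ converge to some $f\in\Dp$ with $f(0)=2$. The later terms $z^NG^*$ can be made as small as we please on any given compact subset of $\D$. By Rouch\'e's theorem, we can therefore arrange that $f-\alpha$ has zeros as close as we wish to the finitely many zeros of $B_{j,\alpha}$, for each $j$ and $\alpha$. The Blaschke factors $B_\alpha$ of $f-\alpha$ then satisfy
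\[
|B_\alpha|^p\le m_j^{7/10}\quad\text{on }\rho_{k_j}E_j,\qquad j\ge1,\ \alpha\in\{0,1\}.
\]

If $g\in H^\infty\cap\Dp$ vanishes on the zeros of $f$, then $|g|\le\|g\|_{H^\infty}|B_0|$. The first term on the right of \eqref{key2} is then $O(m_j^{7/10})$. If $g\in\Dp$ vanishes on the zeros of both $f$ and $f-1$, then $g/(B_0B_1)\in H^p$, and that term is $O(m_j^{2/5})$. In both cases $g(0)=0$, and division by $z$ shows that $g\equiv0$.

Finally, suppose that $f=g/h$ with $g,h\in H^\infty\cap\Dp$. Then $g$ vanishes on the zeros of $f$, so $g\equiv0$. This contradicts $f(0)=2$.
\end{proof}

\section{Multipliers and radial integrals}

\begin{proof}[Proof of Theorem~\ref{th:mult}]
Take $1-r_n=n^{-1}(\log n)^{q/2-2}$ for $n\ge3$. Theorem~\ref{th:uniq} gives a set of uniqueness $\{z_n\}$ for $\Dq$ with these moduli. It is the zero set of some $f\in H^\infty\cap\Dp$. This follows from Theorem~\ref{th:suff} if $p<2$, and from \eqref{incl} if $p\ge2$. If $g$ is analytic and $fg\in\Dq$, then $fg\equiv0$, and so $g\equiv0$.
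\end{proof}

Our last proof uses Fournier's construction \cite{Fo}, which is also a basic tool in \cite{CGP}. The additional point is that the auxiliary functions in that construction have a limit which is nonzero almost everywhere.

\begin{proof}[Proof of Theorem~\ref{th:rad}]
Let $u_j=j^{-1/p}(\log(j+1))^{-2/p}$ for $j\ge1$, and $n_j=4^{j^2}$ for $j\ge0$. Then $\sum u_j^p<\infty$, while $\sum u_j^q=\infty$ for $q<p$. Starting from $\phi_0=0$ and $h_0=1$, define on $\T$
\[
g_j=\zeta^{n_j}h_{j-1},\qquad\phi_j=\phi_{j-1}+u_jg_j,\qquad h_j=h_{j-1}-u_j\zeta^{-n_j}\phi_{j-1}.
\]
By induction, $|\phi_j|^2+|h_j|^2=\prod_{i\le j}(1+u_i^2)\le C$. Also by induction, the spectrum of $g_j$ lies in $[n_j-n_{j-1},n_j]$, and that of $h_j-h_{j-1}$ lies in $[-n_j,n_{j-1}-n_j]$.

Hence $f=\sum u_jg_j$ belongs to $H^\infty$, and $h_j$ converges in $L^2(\T)$ to a function $h$. The conjugate $\bar h$ lies in $H^\infty$ and has mean $1$. Therefore $h\ne0$ almost everywhere.

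Write $g_j(z)=z^{n_j-n_{j-1}}R_j(z)$. The polynomial $R_j$ has degree at most $n_{j-1}$, and $|R_j|=|h_{j-1}|$ on $\T$. Bernstein's inequality gives $|R_j'|\le Cn_{j-1}$ in $\overline\D$, and so $|g_j'(z)|\le Cn_j|z|^{n_j/2}$. Thus
\[
(1-r)|f'(r\zeta)|\le C\sum_ju_j\kappa_j(r),\qquad\kappa_j(r)=(1-r)n_jr^{n_j/2}.
\]
We have $\sum_j\kappa_j\le C$, and $\int_0^1\kappa_j^s\,\frac{dr}{1-r}\le C_s$ for $s>0$. Using subadditivity if $p\le1$, and H\"older's inequality if $p>1$, we get $\|f\|^p_{\Dp}\le C\sum u_j^p<\infty$.

Now let $1-2/n_j\le r\le1-1/n_j$. The same estimates give
\[
|g_j'(r\zeta)|\ge cn_j|h_{j-1}(\zeta)|-Cn_{j-1},\qquad\sum_{i\ne j}|g_i'(r\zeta)|\le C2^{-j}n_j .
\]
Integrating over these disjoint intervals, we find
\[
\int_0^1(1-r)^{q-1}|f'(r\zeta)|^q\,dr\ge c\sum_ju_j^q|h_{j-1}(\zeta)|^q-C .
\]
Suppose that the last series converged on a set of positive measure. It would then be bounded on some set $A$ with $|A|>0$, and so $\sum_ju_j^q\int_A|h_{j-1}|^q\,d\sigma<\infty$. This is impossible, because $\int_A|h_j|^q\,d\sigma\to\int_A|h|^q\,d\sigma>0$ and $\sum u_j^q=\infty$.
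\end{proof}

\end{document}
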